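\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The Two-Dimensional Fr\"ohlich Bipolaron\\ Is Bound at Every Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Fr\"ohlich model, two electrons repel each other with strength $U$ and couple to optical phonons with strength $\alpha$, where $U>2\alpha$ in every polar crystal. Variational calculations indicate that in two space dimensions they form a bound pair, a bipolaron, only if $\alpha$ exceeds a critical value of about $2.9$. We prove that there is no such critical value: for every $\alpha>0$, the bipolaron is bound for all $U$ in a non-empty interval above $2\alpha$. The argument is non-perturbative and needs no ultraviolet cutoff. We also determine the size of the effect as $\alpha\to0$. The binding energy at $U=2\alpha$ is $\exp(-(8+o(1))/\alpha^2)$, and the length of the interval is $\exp(-(4+o(1))/\alpha^2)$.
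\end{abstract}

\section{Introduction}

The standard description of $n$ electrons moving in a plane through a polar crystal starts from the expression
\begin{equation}\label{def-H}
-\sum_{j=1}^n\Delta_j+N-\sqrt{\alpha}\sum_{j=1}^n\int_{\R^2}\big[e^{ikx_j}a(k)+e^{-ikx_j}a^*(k)\big]\frac{dk}{\sqrt{2\pi|k|}}+\sum_{i<j}\frac{U}{|x_i-x_j|},
\end{equation}
where $N$ counts the phonons. Read as a quadratic form, it defines a self-adjoint operator $H_n$. For one electron, Griesemer and W\"unsch \cite{GW} describe this construction and show that the domain is the image of the free domain under a dressing transform, so that the electron never appears without its phonon cloud. We ask what remains of the interaction between two electrons once both are dressed.

Let $E_1(\alpha)$ and $E_2(\alpha,U)$ be the infima of the spectra of $H_1$ and $H_2$. The electrons \emph{bind}, or form a \emph{bipolaron}, if $E_2<2E_1$. Since $E_2$ is non-decreasing in $U$, this is decided by
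$$
U_c(\alpha):=\sup\{U\mid E_2(\alpha,U)<2E_1(\alpha)\}.
$$
At a large distance $r$, the clouds contribute the attraction $-2\alpha/r$. The coupling constants are related to the dielectric constants of the crystal by $U=2\alpha/(1-\epsilon_\infty/\epsilon_0)$. The physical regime is therefore $U>2\alpha$, and $U=2\alpha$ is the limit of perfect static screening. The basic question is for which $\alpha$ binding occurs in the physical regime. The accepted answer comes from a variational calculation of Verbist, Peeters and Devreese \cite{VPD}: one needs $\alpha>\alpha_c$, with $\alpha_c\approx2.9$ in two dimensions and $\alpha_c\approx 6.8$ in three. These values remain the point of reference in current work \cite{KSIST}.

Our main result is that in two dimensions $\alpha_c=0$. That is,
\begin{equation}\label{main-1}
U_c(\alpha)>2\alpha\qquad\text{for every }\alpha>0.
\end{equation}
We also find the size of the effect at weak coupling:
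\begin{align}
\lim_{\alpha\to0}\alpha^2\log\big(2E_1(\alpha)-E_2(\alpha,2\alpha)\big)&=-8,\label{main-2}\\
\lim_{\alpha\to0}\alpha^2\log\big(U_c(\alpha)-2\alpha\big)&=-4.\label{main-3}
\end{align}
So the phase boundary does not end at a positive coupling. It continues to $\alpha=0$, where it touches the line $U=2\alpha$ to infinite order. The binding is then far too weak to be seen in perturbation theory for the energy, or at a fixed ratio $\epsilon_\infty/\epsilon_0>0$.

The mechanism behind \eqref{main-1} is the following. When the phonons are integrated out at $U=2\alpha$, one is left with two independent polaron paths and a mutual action $I$, the difference between a retarded attraction and an instantaneous repulsion. For every pair of paths, the integral of $I$ over their relative translations is zero. Thus $I$ resembles a potential of mean zero, and in the plane such a potential has a bound state, by a theorem of Simon \cite{Simon76}. However, $I$ is not a potential, the paths have memory, and the energy must be compared with the unknown number $2E_1$ without any error. We use a trial state built from the pasts of two independent polarons. It shows that, in the absence of binding, the integral of $e^I-1-I$ over paths and translations would stay bounded as the time interval grows. We then prove that this integral diverges. The argument applies to a class of form factors that includes electrons in the lowest subband of a quantum well.

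The rigorous literature on binding concerns mainly three dimensions. Binding in the physical regime is known there for large $\alpha$ \cite{MS,Lewin}, absence of binding is known for large $U$ \cite{FLST,Bley}, and the transition between the two is studied in \cite{FLS}. The value $U=2\alpha$ is also the borderline of thermodynamic stability \cite{GM,FLST}. Frank, Lieb, Seiringer and Thomas \cite{FLST} pose the problem of proving that, for small $\alpha$, there is no bipolaron for any $U\geq2\alpha$. By \eqref{main-1}, the planar version of this statement is false. We make no claim about three dimensions. Among our tools, the expansion of the polaron path measure into bonds and its renewal structure are taken from \cite{MV,BP,Polzer}, and the use of Jensen's inequality to bound a vacuum overlap is familiar from the Nelson model \cite{LHB}. That fluctuations make neutral systems attract is also the theme of \cite{LT}.

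Section~\ref{sec:H} defines the Hamiltonians and their path integrals, and Section~\ref{sec:one} collects what we need about a single polaron. We prove \eqref{main-1} in Section~\ref{sec:binding}, and \eqref{main-2} and \eqref{main-3} in Section~\ref{sec:weak}. The cutoff in the Feynman--Kac formula is removed in Appendix~\ref{app:FK}, and the constant behind the exponents is computed in Appendix~\ref{app:pi}.

\section{The Hamiltonian and its path integral}\label{sec:H}

Let $\FF$ be the symmetric Fock space over $L^2(\R^2)$, with vacuum $\Omega$. We write $\phi(f)=a(f)+a^*(f)$ and $\EE(f)=e^{a^*(f)}\Omega$, so that $\sprod{\EE(f)}{\EE(g)}=e^{\sprod{f}{g}}$. Given a form factor $v$, let $v_x(k)=e^{-ikx}v(k)$, and let $W(x)=\int v(k)^2e^{ikx}dk$ in the sense of distributions. We assume:
\begin{itemize}
\item[$(v1)$] $v$ is even, $v\neq0$, and $0\leq v(k)\leq C|k|^{-1/2}$.
\item[$(v2)$] $W$ is a function of class $C^2$ on $\R^2\setminus\{0\}$, with $0\leq W(x)\leq C|x|^{-1}$ and $|\nabla^2W(x)|\leq C|x|^{-3}$.
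\end{itemize}
The model \eqref{def-H} has $v(k)=(2\pi|k|)^{-1/2}$ and $W(x)=|x|^{-1}$. Another example is $W(x)=\iint(x^2+(z-z')^2)^{-1/2}\varrho(z)\varrho(z')\,dz\,dz'$, where $\varrho$ is the transverse probability density in a quantum well.

In $L^2(\R^2)\otimes\FF$ and $L^2(\R^4)\otimes\FF$, respectively, we consider
\begin{align*}
H_1&=-\Delta+N-\sqrt\alpha\,\phi(v_x),\\
H_2&=-\Delta_x-\Delta_{x'}+N-\sqrt\alpha\,\phi(v_x+v_{x'})+UW(x-x'),\qquad U\geq0.
\end{align*}
The commutator argument of \cite{LY}, in the form given in \cite[Section~2]{GW}, applies to each electron. It shows that the interaction is infinitesimally form bounded, and that $H_n$ is the norm resolvent limit of the operators with form factor $v(k)e^{-k^2/\Lambda^2}$ in the term $\phi$. The function $U\mapsto E_2$ is finite and concave, and continuous.

The cancellation on which everything rests is the following one. We write $\jap{y}=(1+y^2)^{1/2}$.

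\begin{lemma}\label{lm:dd}
For $a,b\in\R^2$, let $W_{a,b}(y)=W(y+a)+W(y-b)-W(y+a-b)-W(y)$. Then $|W_{a,b}(y)|\leq C|a||b||y|^{-3}$ if $|y|\geq2(|a|+|b|)$, and
$$
\int\jap{y}^{1/2}|W_{a,b}(y)|\,dy\leq C(1+|a|+|b|)^2,\qquad \int W_{a,b}(y)\,dy=0.
$$
\end{lemma}

\begin{proof}
The pointwise bound follows from the bound on $\nabla^2W$. We use it for $|y|\geq2(1+|a|+|b|)$ and estimate the four terms separately for smaller $|y|$. This gives the second bound. The Fourier transform of $W_{a,b}$ is thus continuous. It equals $-(2\pi)^2v(k)^2(e^{ika}-1)(e^{-ikb}-1)=O(|k|)$, so it vanishes at $k=0$.
\end{proof}

Let $X,X'$ be independent Brownian motions in $\R^2$ with generator $\Delta$, and let $y_t=X_t-X'_t$. A subscript on $\E$ indicates the starting point. For $s<t$ we put
\begin{equation}\label{def-u}
u(s,t):=W(X_t-X'_s)+W(X_s-X'_t)-W(y_t)-W(y_s).
\end{equation}
This is $W_{a,b}(y_s)$ with $a=X_t-X_s$ and $b=X'_t-X'_s$.

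Since $\sup_x\E_x\int_0^t|X_s|^{-1}ds\leq C\sqrt t$, Khasminskii's lemma gives
\begin{equation}\label{khas}
\sup_x\E_x\exp\Big(\beta\int_0^T\frac{dt}{|X_t|}\Big)\leq2e^{C\beta^2T},
\end{equation}
and likewise for $y_t$. The random variables
$$
Q_j(X):=\int_j^{j+1}\!\!\int_j^{j+1}\frac{ds\,dt}{|X_t-X_s|},\qquad j\in\mathbb Z,
$$
are independent and identically distributed. By \eqref{khas} and Jensen's inequality in $s$, they have exponential moments of all orders. If $f$ is bounded and has compact support, then $\int f(t)v_{X_t}dt$ is almost surely in $L^2(\R^2)$, and
$$
\Big\langle\int f(t)v_{X_t}dt,\int f'(s)v_{X'_s}ds\Big\rangle=\iint \overline{f(t)}f'(s)W(X_t-X'_s)\,ds\,dt.
$$
To see this, convolve $W$ with a Gaussian, which preserves the bound $C|x|^{-1}$, and pass to the limit. The Schwarz inequality on each pair of unit intervals now gives
\begin{equation}\label{blocks}
\int_0^T\!\!\int_0^Te^{-|t-s|/2}\,W(X_t-X'_s)\,ds\,dt\leq C\sum_{0\leq j<T}\big(Q_j(X)+Q_j(X')\big).
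\end{equation}
Both formulas also hold with $X'$ replaced by $X$.

For an interval $J=[a,b]$, we define the action and the phonon clouds at the two ends by
\begin{gather*}
S_J(X):=\alpha\iint_{a<s<t<b}e^{-(t-s)}W(X_t-X_s)\,ds\,dt,\\
m^-_J(X):=\sqrt\alpha\int_Je^{-(t-a)}v_{X_t}dt,\qquad m^+_J(X):=\sqrt\alpha\int_Je^{-(b-t)}v_{X_t}dt.
\end{gather*}
We have
\begin{equation}\label{cloud}
\|m^-_{[0,T]}\|^2\leq C\alpha\sum_{0\leq j<T}e^{-j}Q_j,
\end{equation}
and the time-reversed bound for $m^+$. By Jensen's inequality, all exponential moments of $\|m^\pm\|^2$ are therefore bounded uniformly in $T$.

For $n=1$ and $J=[0,T]$, let $A_T=S_J(X)$ and $m^\pm=m^\pm_J(X)$. For $n=2$, let $m^\pm=m^\pm_J(X)+m^\pm_J(X')$ and
$$
A_T=S_J(X)+S_J(X')+\alpha\int_0^T\!\!\int_0^Te^{-|t-s|}W(X_t-X'_s)\,ds\,dt-U\int_0^TW(y_t)\,dt.
$$
In both cases, $\mathbf X_t\in\R^{2n}$ denotes the position of all electrons.

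\begin{prop}\label{prop:FK}
For $T\geq1$, there is an operator $K_T$ on $\FF$ with
\begin{gather}
\sprod{\EE(g)}{K_T\EE(h)}=\exp\big(\sprod{g}{m^-}+\sprod{m^+}{h}+e^{-T}\sprod{g}{h}\big),\label{K-def}\\
\|K_T\|\leq4\exp\big(2\|m^-\|^2+2\|m^+\|^2\big),\label{K-norm}
\end{gather}
and $(e^{-TH_n}\Psi)(\mathbf x)=\E_{\mathbf x}[e^{A_T}K_T\Psi(\mathbf X_T)]$ for all $\Psi\in L^2(\R^{2n};\FF)$.
\end{prop}

This is the Feynman--Kac formula, see Appendix~\ref{app:FK}. For a functional $\Phi\geq0$ of the paths on $[0,T]$, we define the operator $[\Phi]$ on $L^2(\R^{2n})$ by $([\Phi]h)(\mathbf x)=\E_{\mathbf x}[\Phi\, h(\mathbf X_T)]$. Thus $[e^{A_T}]$ is the compression of $e^{-TH_n}$ to the vacuum sector. A family $B_T\geq1$ will be called a \emph{boundary factor} if $\sup_T\|[B_T^q]\|<\infty$ for all $q<\infty$. By the Schur test, it suffices that all moments of $B_T$ and of its time reversal are bounded uniformly in $T$ and in the starting point.

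\begin{lemma}\label{lm:growth}
For every boundary factor $B_T$, including $B_T=1$,
$$
\limsup_{T\to\infty}T^{-1}\log\|[e^{A_T}B_T]\|=-E_n.
$$
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|[\Phi\Phi']\|\leq\|[\Phi^p]\|^{1/p}\|[\Phi'^q]\|^{1/q}$ for conjugate exponents. Hence $\gamma(p):=\limsup T^{-1}\log\|[e^{pA_T}]\|$ is convex, and $\gamma(2)<\infty$ by \eqref{blocks}. The limit superior in the lemma lies between $\gamma(1)$ and $\gamma(p)/p$ for every $p>1$, so it equals $\gamma(1)$. The right side of \eqref{K-norm} is a boundary factor $B_T$, and $\|[e^{A_T}]\|\leq e^{-TE_n}\leq\|[e^{A_T}B_T]\|$. Therefore $\gamma(1)=-E_n$.
\end{proof}

For $n=2$, the operator $[e^{A_T}]$ preserves positivity and commutes with the exchange of the electrons. So $E_2$ does not change if we restrict to symmetric functions, that is, to two electrons in a spin singlet.

\section{The path measure of one polaron}\label{sec:one}

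Let $z(t)=\E e^{S_{[0,t]}}$ and $\zeta(t)=z(t)e^{E_1t}$. For an interval $J$, let $\mu_J$ be the law of the increments of a path on $J$ that has density $e^{S_J}/z(|J|)$ with respect to Wiener measure. We will use the vectors
$$
\Psi_t:=\E_0\big[e^{S_{[0,t]}}\EE(m^-_{[0,t]})\big]\in\FF.
$$
Reversing one path in time and joining it to the other, we see that $\sprod{\Psi_s}{\Psi_t}=z(s+t)$.

\begin{lemma}\label{lm:overlap}
The function $\zeta$ is non-increasing, $\zeta(0)=1$, and $\zeta_\infty:=\lim_{t\to\infty}\zeta(t)>0$. For $\alpha\leq1$, the number $\zeta_\infty$ is bounded away from zero and $-C\alpha\leq E_1\leq0$.
\end{lemma}

\begin{proof}
The function $h=-\log\zeta$ is continuous and $h(0)=0$. It is concave because $z(s+t)^2\leq z(2s)z(2t)$. For $n=1$ we have $\|[e^{A_t}]\|=z(t)$, so $h\geq0$ and, by Lemma~\ref{lm:growth}, $h(t)=o(t)$. In particular, $h$ is non-decreasing.

Let $t\geq1$, $\mu=\mu_{[0,t]}$, and $D_r=S_{[0,t]}-S_{[0,r]}-S_{[r,t]}$ for $0<r<t$. By Jensen's inequality,
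$$
h(r)+h(t-r)-h(t)=-\log\E_\mu e^{-D_r}\leq\E_\mu D_r.
$$
The integral $\tilde S=\int_0^tD_r\,dr$ is the action $S_{[0,t]}$ with the memory kernel $e^{-\sigma}$ replaced by $\sigma e^{-\sigma}$. By Jensen's inequality, $z\geq1$ and \eqref{blocks}, we have $\E_\mu\tilde S\leq\log\E e^{S_{[0,t]}+\tilde S}\leq Ct$. Hence
$$
\frac2t\int_0^th(r)\,dr-h(t)\leq C.
$$
This says that $t^{-2}\int_0^t(h(r)-C)\,dr$ is non-decreasing for $t\geq1$. It tends to zero, so it is non-positive. Since $h$ is monotone, we conclude that $h\leq C$. The constant is uniform for $\alpha\leq1$. Finally, $0\leq-E_1\leq\log\E e^{C\alpha Q_0}$ by \eqref{blocks}.
\end{proof}

\begin{lemma}\label{lm:local}
Let $a\leq j<b$ be integers, $J=[j,j+1]$ and $\mu=\mu_{[a,b]}$. With constants $C,p>0$ that do not depend on $a,b,j$:
\begin{itemize}
\item[(a)] If $\Phi\geq0$ depends only on the increments in $J$, then $\E_\mu\Phi\leq C(\E\Phi^2)^{1/2}$.
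\item[(b)] $\mu\geq p\,\mu_{[a,j]}\otimes\mathbb W_J\otimes\mu_{[j+1,b]}$, where $\mathbb W_J$ is Wiener measure on $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l=j-a$ and $r=b-j-1$. We integrate out the increments outside $J$ and use \eqref{K-def}. The density of the remaining increments is $e^{S_J}\sprod{\Psi}{K\Psi'}/z(l+r+1)$, where $K$ is the operator $K_1$ for the path on $J$, and $\Psi,\Psi'$ are spatial translates of $\Psi_l,\Psi_r$. Their norms are $z(2l)^{1/2}$ and $z(2r)^{1/2}$. By Lemma~\ref{lm:overlap} and \eqref{K-norm}, the density is at most $Ce^{CQ_j}$. This proves (a).

Since $W\geq0$, we have $S_{[a,b]}\geq S_{[a,j]}+S_{[j+1,b]}$. This proves (b), because $z(l)z(r)/z(l+r+1)\geq\zeta_\infty^2e^{E_1}$.
\end{proof}

Part (a) implies that
\begin{equation}\label{moments}
\E_\mu|X_t-X_s|^q\leq C_q(1+|t-s|)^q,
\end{equation}
uniformly in $a$ and $b$. Together with \eqref{cloud}, it also bounds all exponential moments of $\|m_I^\pm\|^2$ under $\mu$, uniformly in the subinterval $I$ with integer end points. The next lemma says that the polaron does not stay in one place.

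\begin{lemma}\label{lm:spread}
For every $r>0$ there is a function $\theta_r\leq1$ with $\theta_r(\ell)\to0$ as $\ell\to\infty$, such that for all $0\leq s\leq t\leq T$,
$$
\limsup_{\tau\to\infty}\ \sup_{x\in\R^2}\ \mu_{[-\tau,T+\tau]}\big(|X_t-X_s-x|\leq r\big)\leq\theta_r(t-s).
$$
\end{lemma}

\begin{proof}
Given $X$, draw a Poisson process of \emph{bonds} $(s',t')$, $s'<t'$, in $[-\tau,T+\tau]$, with intensity $\alpha e^{-(t'-s')}W(X_{t'}-X_{s'})$. Call a time \emph{free} if it lies in none of the intervals $(s',t')$. Let $\ell=t-s$, and let $\lambda$ be the Lebesgue measure of the free times in $[s,t]$.

Given the bonds, the law of $X$ has a density proportional to $\prod W(X_{t'}-X_{s'})$ with respect to Wiener measure. The sum of the increments over the free part of $[s,t]$ is therefore Gaussian, with variance $2\lambda$ in each coordinate, and independent of the increments over the rest of $[s,t]$. So the conditional probability of $|X_t-X_s-x|\leq r$ is at most $r^2/(4\lambda)$.

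The probability that finitely many given times are all free is the product of $z$ over the pieces into which they cut $[-\tau,T+\tau]$, divided by $z(T+2\tau)$. As $\tau\to\infty$, it tends to $\zeta_\infty$ for one time, and to $\zeta_\infty\zeta(|t_1-t_2|)$ for two times $t_1,t_2$. Hence the mean of $\lambda/\ell$ tends to $\zeta_\infty$, and its variance tends to
$$
\ell^{-2}\int_0^\ell\!\!\int_0^\ell\zeta_\infty\big(\zeta(|t_1-t_2|)-\zeta_\infty\big)\,dt_1\,dt_2.
$$
This vanishes as $\ell\to\infty$. The lemma follows from Chebyshev's inequality.
\end{proof}

\section{Binding at every coupling}\label{sec:binding}

In this section $\alpha>0$ is arbitrary and $U=2\alpha$. Let $\tau\geq1$ and $T\geq0$ be integers, and let $J_\tau=[-\tau,T+\tau]$. We define an infinite measure $\Q=\Q_{\tau,T}$ on pairs of paths on $J_\tau$, modulo joint translations. The increments of $X$ and $X'$ are independent with law $\mu_{J_\tau}$, and $y_0$ is distributed according to Lebesgue measure. By translation invariance of Lebesgue measure, $y_0$ may be replaced here by any $y_t$.

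Let $D=\{(s,t)\in J_\tau^2\mid s<t,\ s<T,\ t>0\}$. Let $\kappa(t)=2$ on $[0,T]$ and $\kappa(t)=e^{-\operatorname{dist}(t,[0,T])}$ elsewhere. The mutual action of our trial state will be
$$
\II:=\alpha\iint_De^{-(t-s)}\big[W(X_t-X'_s)+W(X_s-X'_t)\big]ds\,dt-\alpha\int_{J_\tau}\kappa(t)W(y_t)\,dt.
$$
The weight $\kappa$ is chosen so that, with $u$ from \eqref{def-u},
\begin{equation}\label{I-split}
\II=I-\alpha\int_{J_\tau}\kappa_\tau(t)W(y_t)\,dt,\qquad I:=\alpha\iint_De^{-(t-s)}u(s,t)\,ds\,dt,
\end{equation}
where $\kappa_\tau\geq0$ and $\int\kappa_\tau\leq4e^{-\tau}$. Indeed, $\kappa_\tau(t)=e^{-(t+\tau)}+e^{-(T+\tau-t)}$ on $[0,T]$, and $\kappa_\tau(t)=\kappa(t)e^{-(T+\tau)}$ elsewhere. For an even function $f\in C_c(\R^2)$ with $0\leq f\leq1$, let
$$
Z_{\tau,T}(f):=\int f(y_0)f(y_T)\,e^{\II}\,d\Q_{\tau,T}.
$$

\begin{lemma}\label{lm:trial}
For $T\geq1$ we have $z(T+2\tau)^2Z_{\tau,T}(f)\leq e^{-TE_2}z(2\tau)^2Z_{\tau,0}(f)$.
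\end{lemma}

\begin{proof}
Let $0\leq\chi\in C_c(\R^2)$ with $\|\chi\|_2=1$, let $J=[0,\tau]$, and define
$$
\Theta(x,x')=\chi\big(\tfrac{x+x'}2\big)f(x-x')\,\E_{x,x'}\Big[e^{S_J(X)+S_J(X')-\alpha\int_Je^{-t}W(y_t)dt}\,\EE\big(m^-_J(X)+m^-_J(X')\big)\Big].
$$
This function is bounded and compactly supported, with values in $\FF$. We evaluate $\sprod{\Theta}{e^{-TH_2}\Theta}$ by Proposition~\ref{prop:FK}. The paths in the left factor, reversed in time, are attached at time $0$, and those in the right factor are attached at time $T$. By \eqref{K-def}, the terms in the exponent that involve only $X$ add up to $S_{J_\tau}(X)$, those that involve only $X'$ add up to $S_{J_\tau}(X')$, and the others add up to $\II$. Integrating over the centre of mass, we find
$$
\sprod{\Theta}{e^{-TH_2}\Theta}=z(T+2\tau)^2\int\sprod{\chi}{\chi(\cdot+\xi)}f(y_0)f(y_T)\,e^{\II}\,d\Q_{\tau,T},
$$
where $\xi$ is the displacement of the centre of mass during $[0,T]$. In the same way, $\|\Theta\|^2=z(2\tau)^2Z_{\tau,0}(f)$. Now use $\sprod{\Theta}{e^{-TH_2}\Theta}\leq e^{-TE_2}\|\Theta\|^2$, spread out $\chi$ by dilation, and apply Fatou's lemma.
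\end{proof}

\begin{lemma}\label{lm:norm}
There is a constant $C_0$, independent of $\tau$ and $f$, such that $Z_{\tau,0}(f)\leq\|f\|_2^2+C_0$.
\end{lemma}

\begin{proof}
For $T=0$ we have $D=\{s<0<t\}\cap J_\tau^2$, and hence
$$
\II\leq I\leq\sprod{m^+_{[-\tau,0]}(X)}{m^-_{[0,\tau]}(X')}+\sprod{m^+_{[-\tau,0]}(X')}{m^-_{[0,\tau]}(X)}\leq B,
$$
where $B$ is the sum of the squared norms of these four vectors. It does not depend on $y_0$. Since $e^{\II}\leq1+|I|e^B$,
$$
Z_{\tau,0}(f)-\|f\|_2^2\leq\E_{\mu\otimes\mu}\Big[e^B\int|I|\,dy_0\Big].
$$
By Lemma~\ref{lm:dd}, the inner integral is at most $C\iint_De^{-(t-s)}(1+|X_t-X_s|+|X'_t-X'_s|)^2ds\,dt$. Its second moment is bounded by \eqref{moments}, and that of $e^B$ by the remark after \eqref{moments}.
\end{proof}

The next lemma is the main step. It shows that the set on which the mutual action is not small becomes large with $T$.

\begin{lemma}\label{lm:fluct}
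There are $c,r>0$ such that the set $\VV=\{|\II|\geq c\}\cap\bigcup_{j=0}^{T-1}\{|y_j|\leq r\}$ satisfies
$$
\lim_{T\to\infty}\liminf_{\tau\to\infty}\Q_{\tau,T}(\VV)=\infty.
$$
\end{lemma}

\begin{proof}
We first find $c,c',r>0$, independent of $\tau$, $T$ and $j\in\{0,\dots,T-1\}$, such that
\begin{equation}\label{one-visit}
\Q\big(|\II|\geq c,\ |y_j|\leq r\big)\geq c'.
\end{equation}
By Lemma~\ref{lm:local}(b), at the price of a factor $p^2$ we may assume that the increments of $X$ and $X'$ in $J=[j,j+1]$ are Brownian and independent of all others. For $0\leq t\leq1$, write
$$
X_{j+t}=X_j+t\xi+\beta_t,\qquad X'_{j+t}=X'_j+t\xi'+\beta'_t,
$$
where $\beta,\beta'$ are Brownian bridges that are independent of everything else. Let $\tilde X,\tilde X'$ be the paths obtained by replacing $\beta,\beta'$ by independent copies $\tilde\beta,\tilde\beta'$. They agree with $X,X'$ outside $J$. In the alternating sum
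$$
\Xi:=\II(X,X')-\II(\tilde X,X')-\II(X,\tilde X')+\II(\tilde X,\tilde X'),
$$
every term with a time argument outside $J$ cancels. Thus $\Xi$ is a function of $y_j$, $\xi$, $\xi'$ and the four bridges, and this function does not depend on $\tau$, $T$ or $j$.

We claim that $\Xi$ does not vanish almost everywhere. By Lemma~\ref{lm:dd}, it is integrable in $y_j$. Its Fourier transform in this variable is $\alpha(2\pi)^2v(k)^2\,\mathfrak q(g'_k,g_k)$, where
$$
g_k(t)=e^{ik(t\xi+\beta_t)}-e^{ik(t\xi+\tilde\beta_t)},
$$
$g'_k$ is the same expression in the primed variables, and
$$
\mathfrak q(g',g)=\int_0^1\!\!\int_0^1e^{-|t-s|}\,\overline{g'(s)}g(t)\,ds\,dt-2\int_0^1\overline{g'(t)}g(t)\,dt.
$$
The form $\mathfrak q$ is continuous on $L^2(0,1)$. It is strictly negative, because its symbol is $-2\omega^2/(1+\omega^2)$. If $\Xi$ vanished almost everywhere, then for some $k\neq0$ we would have $\mathfrak q(g_k',g_k)=0$ almost surely. But $g_k$ and $g_k'$ are independent and have the same law. So $\mathfrak q(g,g)=0$ for all $g$ in the support of this law, and $g_k=0$ almost surely. This is false, and the claim is proved.

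We can therefore choose $c$ and $r$ so that $\{|\Xi|\geq4c,\ |y_j|\leq r\}$ has positive measure. On this set, one of the four values of $\II$ has modulus at least $c$. All four have the same joint distribution with $y_j$, so \eqref{one-visit} follows.

Now let $\nu=\sum_{j=0}^{T-1}\one(|y_j|\leq r)$. By \eqref{one-visit} and the Schwarz inequality,
$$
(c'T)^2\leq\Big(\int_\VV\nu\,d\Q\Big)^2\leq\Q(\VV)\int\nu^2\,d\Q.
$$
If $|y_i|,|y_j|\leq r$, then $|y_j-y_i|\leq2r$. Conditioning on the increments of $X'$ and using Lemma~\ref{lm:spread}, we obtain
$$
\limsup_{\tau\to\infty}\int\nu^2\,d\Q\leq\pi r^2\sum_{i,j=0}^{T-1}\theta_{2r}(|i-j|)=o(T^2).
$$
The lemma follows.
\end{proof}

\begin{theorem}\label{thm:binding}
Assume $(v1)$ and $(v2)$. Then, for every $\alpha>0$,
$$
E_2(\alpha,2\alpha)<2E_1(\alpha),\qquad\text{and hence}\qquad U_c(\alpha)>2\alpha.
$$
\end{theorem}

For $v(k)=(2\pi|k|)^{-1/2}$, this is \eqref{main-1}.

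\begin{proof}
The second inequality follows from the first by continuity in $U$. Suppose that $E_2(\alpha,2\alpha)\geq2E_1$, and fix $T\geq1$. By Lemma~\ref{lm:overlap}, $z(T+2\tau)/z(2\tau)\to e^{-TE_1}$ as $\tau\to\infty$. So Lemmas~\ref{lm:trial} and~\ref{lm:norm} give
\begin{equation}\label{contra}
\limsup_{\tau\to\infty}Z_{\tau,T}(f)\leq\|f\|_2^2+C_0.
\end{equation}
For $L\geq2$, let $f(y)=1$ if $|y|\leq L$, $f(y)=2-\log|y|/\log L$ if $L\leq|y|\leq L^2$, and $f(y)=0$ otherwise. Then $\|\nabla f\|_2^2=2\pi/\log L$. Let $\varphi=f(y_0)f(y_T)$. There is $c_1>0$ such that $e^x\geq1+x+c_1\one(|x|\geq c)$ for all real $x$. Hence
\begin{equation}\label{three}
Z_{\tau,T}(f)\geq\int\varphi\,d\Q+\int\varphi\,\II\,d\Q+c_1\int_\VV\varphi\,d\Q.
\end{equation}
We estimate the three terms, with constants $C_T$ that do not depend on $\tau$ and $L$.

With $Y=y_T-y_0$, it follows from \eqref{moments} that
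$$
\int\varphi\,d\Q=\|f\|_2^2-\tfrac12\E_{\mu\otimes\mu}\|f(\cdot+Y)-f\|_2^2\geq\|f\|_2^2-\frac{C_T}{\log L}.
$$
Next, for every $s\in J_\tau$,
\begin{equation}\label{one-minus}
1-\varphi\leq\frac{|y_0|^{1/2}+|y_T|^{1/2}}{L^{1/2}}\leq\frac{C\jap{y_s}^{1/2}}{L^{1/2}}\big(1+|y_0-y_s|+|y_T-y_s|\big).
\end{equation}
By Lemma~\ref{lm:dd} and \eqref{moments}, $I$ is $\Q$-integrable and $\int I\,d\Q=0$. Applying \eqref{one-minus} to each $u(s,t)$, we also get $\int(1-\varphi)|I|\,d\Q\leq C_TL^{-1/2}$. Since $\int f(y+x)W(y)\,dy\leq CL^2$ for all $x$, \eqref{I-split} now gives
$$
\int\varphi\,\II\,d\Q\geq-C_TL^{-1/2}-CL^2e^{-\tau}.
$$
Finally, \eqref{one-minus} with $s=0,\dots,T-1$ shows that $\int_\VV\varphi\,d\Q\geq\Q(\VV)-C_TL^{-1/2}$.

We insert these bounds into \eqref{three}, compare with \eqref{contra}, and let first $\tau\to\infty$ and then $L\to\infty$. The result is $c_1\liminf_{\tau\to\infty}\Q_{\tau,T}(\VV)\leq C_0$ for every $T$. This contradicts Lemma~\ref{lm:fluct}.
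\end{proof}

\section{The binding energy at weak coupling}\label{sec:weak}

We now prove \eqref{main-2} and \eqref{main-3}. Throughout this section, $W(x)=|x|^{-1}$, $\alpha$ is small, and $U=2\alpha+\eps$ with $0\leq\eps\leq\alpha^2$. Constants do not depend on $\alpha$ and $\eps$. We will reduce the problem to a quadratic form in the relative coordinate $y$, in such a way that the one-polaron energy is subtracted exactly.

Let $w(s,t)=W(X_t-X_s)+W(X'_t-X'_s)$, let $b(s,t)=\alpha e^{-(t-s)}(w(s,t)+u(s,t))$, and let
$$
\tilde A_T:=\iint_{0<s<t<T}b(s,t)\,ds\,dt-\eps\int_0^TW(y_t)\,dt=A_T+\alpha\int_0^T\big(e^{-t}+e^{-(T-t)}\big)W(y_t)\,dt.
$$
The exponential of the last term is a boundary factor, by \eqref{khas} and Jensen's inequality over unit intervals. We define $\ZZ_T$ on $L^2(\R^2)$ by $(\ZZ_Th)(y)=\E_y[e^{\tilde A_T}h(y_T)]$.

A finite set $\gamma$ of bonds $(s_i,t_i)$ is a \emph{cluster} of length $\ell$ if $\bigcup_i[s_i,t_i]=[0,\ell]$. By $\int d\gamma$ we mean the sum over the number $n\geq1$ of bonds, together with integration over all clusters with $0=s_1<\dots<s_n$ against $dt_1\prod_{i\geq2}ds_i\,dt_i$. For $\operatorname{Re}\lambda\geq0$, define
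$$
\sprod{g}{\Sigma(\lambda)h}:=\int dy\,\overline{g(y)}\int d\gamma\,e^{-\lambda\ell}\,\E_y\Big[h(y_\ell)\,e^{-\eps\int_0^\ell W(y_t)dt}\prod_ib(s_i,t_i)\Big]
$$
and
$$
M(\lambda):=\lambda-2\Delta+\eps W-\Sigma(\lambda).
$$
By time reversal, $\Sigma(\lambda)$ is real and symmetric for real $\lambda$. Its convergence is controlled by the following lemma, in which $\|\cdot\|_q$ is the norm of $L^q(\mathbb P_y)$.

\begin{lemma}\label{lm:cluster}
There is $\alpha_0>0$ such that, for all functionals $\Phi_\ell\geq0$ of the paths on $[0,\ell]$,
\begin{multline*}
\int d\gamma\,\E_y\Big[\Phi_\ell\prod_i\alpha_0e^{-(t_i-s_i)}(1+w+|u|)(s_i,t_i)\Big]\\
\leq C(1+W(y))\int_0^\infty e^{-\ell/4}(1+\ell^{-1/2})\,\|\Phi_\ell\|_4\,d\ell.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\bar b(s,t)=\alpha_0e^{-(t-s)/2}(1+w+|u|)(s,t)$, and let
$$
B_0=\int_0^\ell\bar b(0,t)\,dt,\qquad B_1=\int_0^\ell\bar b(s,\ell)\,ds,\qquad B=\iint_{0<s<t<\ell}\bar b(s,t)\,ds\,dt.
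$$
In a cluster, $\sum_i(t_i-s_i)\geq\ell$, which gives a factor $e^{-\ell/2}$. We single out the bond that starts at $0$ and the bond that ends at $\ell$, which may coincide, and drop the constraints on the other bonds. The left side is then at most
$$
\int_0^\infty e^{-\ell/2}\,\E_y\big[\Phi_\ell\,(\bar b(0,\ell)+B_0B_1)\,e^B\big]\,d\ell.
$$
Since $\|\,|x+X_t|^{-1}\|_{3/2}\leq Ct^{-1/2}$ uniformly in $x$, we have $\|\bar b(0,\ell)\|_{3/2}\leq C(1+W(y)+\ell^{-1/2})$ and $\|B_1\|_{3/2}\leq C(1+\ell)$. By \eqref{khas} and scaling, $\|B_0\|_{24}\leq C(1+W(y)+\ell)$. By \eqref{khas} and \eqref{blocks}, $\|e^B\|_{24}\leq Ce^{\ell/8}$ if $\alpha_0$ is small enough. Now apply H\"older's inequality, with $\frac14+\frac23+\frac1{24}+\frac1{24}=1$.
\end{proof}

For $g\in H^1(\R^2)$, let $g_0$ be the mean of $g$ over the unit circle.

\begin{prop}\label{prop:form}
There are a number $a$ and a curl-free field $F\in L^2(\R^2;\R^2)$ with
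\begin{equation}\label{pi}
a+\tfrac12\|F\|^2=\pi,
\end{equation}
and a constant $C_1$, such that the following holds for small $\alpha$.
\begin{itemize}
\item[(a)] $|\sprod{g}{\Sigma(\lambda)h}|\leq C\alpha\|g\|_{H^1}\|h\|_{H^1}$ for $\operatorname{Re}\lambda\geq0$, also with $b$ replaced by $|b|$. In particular, $M(\lambda)$ is an analytic family of forms on $H^1$ for $\operatorname{Re}\lambda>0$, and $M(\delta-2E_1)\geq\delta/2$ if $\delta\geq C_1\alpha$.
\item[(b)] If $\lambda=\delta-2E_1$ with $0<\delta\leq C_1\alpha$, then there is $\delta_*\in[\delta,C\delta]$ such that, for all real $g\in H^1$,
\begin{align*}
\sprod{g}{M(\lambda)g}={}&\delta_*\|g\|^2+2\|\nabla g\|^2+\eps\sprod{g}{Wg}-2\alpha g_0\sprod{F}{\nabla g}-\alpha^2a\,g_0^2\\
&+O(\alpha)\big(\|\nabla g\|^2+\eps\sprod{g}{Wg}+\alpha^2g_0^2\big).
\end{align*}
\end{itemize}
\end{prop}

\begin{proof}
We multiply out the product of the factors $w+u$, and call a bond \emph{mutual} if it carries $u$. Write $\Sigma=\Sigma_0+\Sigma_\eps+\Sigma_1$. Here $\Sigma_1$ contains the terms with at least one mutual bond, $\Sigma_0$ is the sum of the other terms with $\eps$ set to zero, and $\Sigma_\eps$ is the rest. When we apply Lemma~\ref{lm:cluster}, clusters with at least $j$ bonds gain a factor $(\alpha/\alpha_0)^j$. Let
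$$
\rho=\sup_{t\leq\ell}|X_t-X_0|+\sup_{t\leq\ell}|X'_t-X'_0|.
$$

\emph{The term $\Sigma_0$.} For $\lambda\geq0$, this is convolution with an even positive measure. By Lemma~\ref{lm:cluster} at $|y|=1$, its mass and second moment are $O(\alpha)$. Its symbol therefore satisfies
$$
0\leq\hat\Sigma_0(0)-\hat\Sigma_0(k)\leq C\alpha k^2.
$$
Expand $z(T)^2=\E e^{S_{[0,T]}(X)+S_{[0,T]}(X')}$ in powers of $\alpha$, and group the bonds into clusters separated by gaps. All terms are positive, and we obtain
$$
\int_0^\infty e^{-\lambda T}z(T)^2\,dT=\sum_{n\geq0}\lambda^{-n-1}\hat\Sigma_0(0)^n.
$$
If $\lambda=\delta-2E_1$ with $\delta>0$, then the left side lies between $\zeta_\infty^2/\delta$ and $1/\delta$. Hence $\delta_*:=\lambda-\hat\Sigma_0(0)$ belongs to $[\delta,C\delta]$, by Lemma~\ref{lm:overlap}.

\emph{The term $\Sigma_\eps$.} We have
$$
1-e^{-\eps\int_0^\ell W(y_t)dt}\leq C\eps\,\frac{1+\rho}{\jap{y}}\Big(\ell+\int_0^\ell W(y_t)\,dt\Big).
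$$
By Lemma~\ref{lm:cluster}, the absolute row sums of the symmetric kernel of $\Sigma_\eps$ are at most $C\alpha\eps W(y)$. So $|\sprod{g}{\Sigma_\eps h}|\leq C\alpha\eps\|W^{1/2}g\|\|W^{1/2}h\|$, by the Schur test.

\emph{A bound on $\Sigma_1$.} Let $\Gamma=C_2(1+\rho)^3\jap{y}^{-3}$. If $C_2$ is large and $\Gamma\leq1$, then $|u|\leq\Gamma$ on all bonds, by Lemma~\ref{lm:dd}. Whatever the size of $\Gamma$, we therefore have
$$
\prod_i(w+|u|)-\prod_iw\leq\Gamma\prod_i(1+w+|u|).
$$
Let $\|g\|_*=\|\jap{y}^{-1/4}g\|_{L^{10}(\R^2)}$. The explicit form of the heat kernel gives
$$
\|h(y_\ell)\|_{10}\leq C\ell^{-1/10}(1+\ell)\jap{y}^{1/4}\|h\|_*.
$$
We apply Lemma~\ref{lm:cluster} with $\Phi_\ell=\Gamma|h(y_\ell)|$, and note that $(1+W)\jap{y}^{-5/2}\in L^{10/9}(\R^2)$. It follows that the terms of $\sprod{g}{\Sigma_1h}$ with at least $j$ bonds have total absolute value at most
\begin{equation}\label{Sigma1}
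C\alpha^j\|g\|_*\|h\|_*.
\end{equation}
The same holds with an additional factor $\ell$ or $\int_0^\ell W(y_t)dt$ in the expectation. Since $\|g\|_*\leq C\|g\|_{H^1}$ and $E_1\leq0$, this completes the proof of (a).

\emph{Expansion of $\Sigma_1$.} In the situation of (b), $\lambda=O(\alpha)$. Write $g=g_0+\tilde g$. The constant function has $\|1\|_*<\infty$, and
$$
\|\tilde g\|_*\leq C\|\nabla g\|.
$$
Indeed, the Poincar\'e--Sobolev inequality bounds the $L^{10}$ norm of $\tilde g$ on the disc of radius $2^j$ by $C(1+j)2^{j/5}\|\nabla g\|$. From \eqref{Sigma1} we get $\sprod{\tilde g}{\Sigma_1\tilde g}=O(\alpha)\|\nabla g\|^2$.

In the other two matrix elements, we may set $\eps=0$ with a relative error $O(\alpha^2)$ in the bound \eqref{Sigma1}. Then all terms of $\sprod{1}{\Sigma_11}$ with exactly one mutual bond vanish. This is because $w$ does not depend on $y$, while $\int u\,dy=0$ for every pair of paths. Hence $\sprod{1}{\Sigma_11}=\alpha^2a+O(\alpha^3)$, where
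\begin{equation}\label{def-a}
a:=\int_0^\infty dt\int_0^tds'\int_{s'}^\infty dt'\,e^{-t-(t'-s')}\int\E_y\big[u(0,t)u(s',t')\big]\,dy.
\end{equation}
Similarly, $\sprod{\tilde g}{\Sigma_11}=\alpha\sprod{\tilde g}{V}+O(\alpha^2)\|\nabla g\|$, where $V(y)=\int_0^\infty e^{-t}\E_yu(0,t)\,dt$. This function has integral zero and Fourier transform
\begin{equation}\label{V-hat}
\hat V(k)=-\frac{2\pi}{|k|}\int_0^\infty e^{-t}(1-e^{-k^2t})^2dt=-\frac{4\pi|k|^3}{(1+k^2)(1+2k^2)}.
\end{equation}
So $F:=\nabla(-\Delta)^{-1}V$ is in $L^2$, and $\sprod{\tilde g}{V}=\sprod{F}{\nabla g}$. We collect the terms and use $2\alpha^2|g_0|\|\nabla g\|\leq\alpha\|\nabla g\|^2+\alpha^3g_0^2$. This proves (b). The identity \eqref{pi} is verified in Appendix~\ref{app:pi}.
\end{proof}

\begin{lemma}\label{lm:criterion}
Let $\alpha$ be small and $\lambda_0\geq-2E_1$.
\begin{itemize}
\item[(a)] If $\inf\operatorname{spec}M(\lambda)>0$ for all $\lambda>\lambda_0$, then $E_2\geq-\lambda_0$.
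\item[(b)] If $\inf\operatorname{spec}M(\lambda_1)<0$ for some $\lambda_1>-2E_1$, then $E_2\leq-\lambda_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $e^{\iint b}$ and group the bonds into clusters separated by gaps. The weight of a cluster depends only on $y$ at its initial time and on the increments during the cluster. With $G=(\lambda-2\Delta+\eps W)^{-1}$, the Markov property gives
\begin{equation}\label{renewal}
\int_0^\infty e^{-\lambda T}\ZZ_T\,dT=\sum_{n\geq0}G\,(\Sigma(\lambda)G)^n=M(\lambda)^{-1}
\end{equation}
for large $\lambda$. The convergence is absolute by Proposition~\ref{prop:form}(a).

(a) Let $0\leq g\in L^2(\R^2)$. By \eqref{renewal}, the Laplace transform of the non-negative function $\sprod{g}{\ZZ_Tg}$ extends analytically to a neighbourhood of $(\lambda_0,\infty)$. By Landau's theorem, the abscissa of convergence of such a transform is a singular point. So the transform converges for all $\lambda>\lambda_0$.

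Let $\Psi(x,x')=\chi(x)g(x-x')\Omega$ with $\chi\geq0$ and $\|\chi\|_2=1$. Since $A_T\leq\tilde A_T$, we have $\sprod{\Psi}{e^{-TH_2}\Psi}\leq\sprod{g}{\ZZ_Tg}$ for $T\geq1$. Hence the spectral measure of $\Psi$ is supported in $[-\lambda_0,\infty)$. These vectors span a dense subspace of the vacuum sector, so $\|[e^{A_T}]\|\leq e^{\lambda_0T}$. Now apply Lemma~\ref{lm:growth}.

(b) Spreading out $\chi$ shows that $\|\ZZ_T\|\leq\|[e^{\tilde A_T}]\|$. By Lemma~\ref{lm:growth}, the left side of \eqref{renewal} is bounded and analytic for $\operatorname{Re}\lambda>-E_2$. The function $\inf\operatorname{spec}M(\lambda)$ is continuous and is positive for large $\lambda$, so it has a largest zero $\lambda_2>\lambda_1$. If $\lambda_2>-E_2$, then \eqref{renewal} would extend by analyticity to all $\lambda>\lambda_2$, and $\|M(\lambda)^{-1}\|$ would stay bounded as $\lambda\downarrow\lambda_2$. This is impossible. Hence $-E_2\geq\lambda_2>\lambda_1$.
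\end{proof}

\begin{theorem}\label{thm:weak}
For the Hamiltonians \eqref{def-H}, as $\alpha\to0$,
$$
2E_1(\alpha)-E_2(\alpha,2\alpha)=e^{-(8+o(1))/\alpha^2},\qquad U_c(\alpha)-2\alpha=e^{-(4+o(1))/\alpha^2}.
$$
\end{theorem}

\begin{proof}
Fix $\beta>0$, and let $L=e^{\beta/\alpha^2}$ and $\lambda=\delta-2E_1$. Let $\eta>0$ be small.

\emph{Lower bounds.} Suppose $\beta>4$. Since $F$ is curl-free, $F/2$ is a limit in $L^2$ of gradients of real test functions. So there is $\chi\in C_c^\infty(\R^2)$ with
$$
2\|\nabla\chi\|^2-2\sprod{F}{\nabla\chi}\leq-\tfrac12\|F\|^2+\eta.
$$
Let $f(y)=(1-\log_+|y|/\log L)_+$ and $g=f+\alpha\chi$. Then $g_0=1+O(\alpha)$, $\|g\|^2\leq CL^2$, $\sprod{g}{Wg}\leq CL$, and $\|\nabla f\|^2=2\pi\alpha^2/\beta$. Moreover, $\alpha^{-1}\nabla f\to0$ weakly in $L^2$, so $\sprod{F}{\nabla f}$ and $\sprod{\nabla\chi}{\nabla f}$ are $o(\alpha)$. With $\delta=\alpha^3L^{-2}$ and $\eps=\alpha^3L^{-1}$, Proposition~\ref{prop:form}(b) and \eqref{pi} give
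$$
\sprod{g}{M(\lambda)g}\leq\alpha^2\Big(\frac{4\pi}\beta-\pi+\eta+o(1)\Big).
$$
This is negative if $\eta$ and $\alpha$ are small. By Lemma~\ref{lm:criterion}(b), $E_2(\alpha,2\alpha+\eps)\leq2E_1-\delta$. Hence
$$
2E_1-E_2(\alpha,2\alpha)\geq\alpha^3e^{-2\beta/\alpha^2},\qquad U_c-2\alpha\geq\alpha^3e^{-\beta/\alpha^2}.
$$

\emph{Upper bounds.} Suppose $\beta<4$ and $0<\delta\leq C_1\alpha$, and assume that
\begin{equation}\label{floor}
\delta+\eps W(y)\geq2L^{-2}\qquad\text{for }|y|\leq2L.
\end{equation}
Choose $r_0>1$ such that the $L^2$ norm of $F$ on $\{|y|>r_0\}$ is at most $\eta$. For real $g\in H^1$, let $\DD_1$ and $\DD_2$ be the integrals of $|\nabla g|^2$ over $|y|<r_0$ and $|y|>r_0$. Then
$$
2\alpha|g_0\sprod{F}{\nabla g}|\leq(2-2\eta)\DD_1+\eta\DD_2+\alpha^2g_0^2\Big(\frac{\|F\|^2}{2-2\eta}+\eta\Big).
$$
For small $\alpha$, Proposition~\ref{prop:form}(b) and \eqref{pi} imply that
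\begin{gather*}
\sprod{g}{M(\lambda)g}\geq\tfrac\delta2\|g\|^2+\mathcal P-\alpha^2(\pi+C\eta)g_0^2,\\
\mathcal P:=\eta\DD_1+(2-2\eta)\DD_2+L^{-2}\int_{L<|y|<2L}g^2\,dy.
\end{gather*}
There is a circle of radius between $L$ and $2L$ on which the square of the mean of $g$ is at most $L^{-2}\int_{L<|y|<2L}g^2\,dy$. We compare this mean with $g_0$ by integrating along rays, and obtain
$$
|g_0|\leq\Big(\frac{\log r_0}{2\pi}\,\DD_1\Big)^{1/2}+\Big(\frac{\log2L}{2\pi}\,\DD_2\Big)^{1/2}+\Big(L^{-2}\int_{L<|y|<2L}g^2\,dy\Big)^{1/2}.
$$
By the Schwarz inequality,
$$
g_0^2\leq\Big(C_\eta+\frac{\beta}{4\pi(1-\eta)\alpha^2}\Big)\mathcal P.
$$
Since $\beta<4$, it follows that $M(\lambda)\geq\delta/2$ if first $\eta$ and then $\alpha$ is small enough. For $\delta\geq C_1\alpha$, the same bound holds by Proposition~\ref{prop:form}(a).

Condition \eqref{floor} is satisfied if $\eps=0$ and $\delta\geq2L^{-2}$. It is also satisfied if $\eps=4/L$ and $\delta>0$ is arbitrary. By Lemma~\ref{lm:criterion}(a), we conclude that
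$$
2E_1-E_2(\alpha,2\alpha)\leq2e^{-2\beta/\alpha^2},\qquad U_c-2\alpha\leq4e^{-\beta/\alpha^2}.
$$
As $\beta$ can be arbitrarily close to $4$ in both parts, the theorem is proved.
\end{proof}

\appendix

\section{The Feynman--Kac formula}\label{app:FK}

Proposition~\ref{prop:FK} goes back to Feynman \cite{Feynman}. For the regularized form factors $v_\Lambda(k)=v(k)e^{-k^2/\Lambda^2}$, it is the standard operator-valued Feynman--Kac formula, with $K_T=e^{a^*(m^-)}e^{-TN}e^{a(m^+)}$; see \cite{GMM}. Polaron Hamiltonians without cutoff are treated in \cite{HM}. We give the norm bound and the short limiting argument needed here.

For $m\in L^2(\R^2)$ and $j\geq0$,
$$
\|e^{-N/2}a(m)^j\|^2\leq\|m\|^{2j}j!\,\sup_{n\geq0}e^{-n}\binom{n+j}{j}\leq2^{j+1}j!\,\|m\|^{2j},
$$
because $\sum_ne^{-n}\binom{n+j}{j}=(1-e^{-1})^{-j-1}$. Hence the series $R(m)=\sum_je^{-N/2}a(m)^j/j!$ converges in norm, depends continuously on $m$, and satisfies $\|R(m)\|\leq2e^{2\|m\|^2}$. For $T\geq1$, the operator
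$$
K_T=R(m^-)^*e^{-(T-1)N}R(m^+)
$$
therefore has the properties \eqref{K-def} and \eqref{K-norm}.

As $\Lambda\to\infty$, the regularized clouds converge almost surely in $L^2$ to $m^\pm$, and their norms are at most $\|m^\pm\|$. The regularized kernels converge to $W$ away from the origin and are bounded by $C|x|^{-1}$, uniformly in $\Lambda$. So $e^{A_T}K_T$ converges almost surely in norm. By \eqref{blocks} and \eqref{cloud}, it is dominated by $C\exp(C\sum_{0\leq j<T}(Q_j(X)+Q_j(X')))$, which has finite moments of all orders. The path integrals thus converge by dominated convergence, and the semigroups converge because the resolvents do.

\section{The second-order coefficient}\label{app:pi}

We prove \eqref{pi}. For $s<t$ and $s'<t'$, let
\begin{align*}
c_k&:=\E\big[(e^{ikX_t}-e^{ikX_s})(e^{-ikX_{t'}}-e^{-ikX_{s'}})\big]\\
&=e^{-k^2|t-t'|}+e^{-k^2|s-s'|}-e^{-k^2|t-s'|}-e^{-k^2|s-t'|}.
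\end{align*}
The Fourier transform of $|x|^{-1}$ is $2\pi/|k|$. If the four times are distinct, then Plancherel's theorem and the independence of $X$ and $X'$ give
$$
\int\E_y[u(s,t)u(s',t')]\,dy=\int\frac{c_k^2}{k^2}\,dk.
$$
Here one first mollifies $W$. The limit can be taken because the singularities of the two factors are almost surely at different points, and their overlap is only logarithmic in the distance of these points. By \eqref{def-a}, $a$ is the part with $s'<t$ of
$$
\sigma:=\int\frac{dk}{k^2}\int_0^\infty dt\int_0^\infty ds'\int_{s'}^\infty dt'\,e^{-t-(t'-s')}\,c_k^2\,\Big|_{s=0}.
$$
For $s'>t$ we have $c_k=-e^{-k^2(s'-t)}(1-e^{-k^2t})(1-e^{-k^2(t'-s')})$. By \eqref{V-hat}, the remaining part of $\sigma$ is therefore
$$
\frac1{(2\pi)^2}\int\frac{\hat V(k)^2}{2k^2}\,dk=\frac12\|F\|^2.
$$
It remains to show that $\sigma=\pi$.

By the symmetry between the two bonds, the integral over $s'>0$ is half of the integral over $s'\in\R$, with the length $\ell'=t'-s'$ held fixed. The function $e^{-k^2|t|}$ has Fourier transform $2k^2/(k^4+\omega^2)$, so
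$$
\int_\R c_k^2\,ds'=\int\frac{d\omega}{2\pi}\Big(\frac{2k^2}{k^4+\omega^2}\Big)^2|e^{i\omega t}-1|^2\,|e^{i\omega\ell'}-1|^2.
$$
Moreover,
$$
\int_0^\infty e^{-t}|e^{i\omega t}-1|^2dt=\frac{2\omega^2}{1+\omega^2},\qquad\int_{\R^2}\Big(\frac{2k^2}{k^4+\omega^2}\Big)^2\frac{dk}{k^2}=\frac{2\pi}{\omega^2}.
$$
We conclude that
$$
\sigma=\frac12\int\frac{d\omega}{2\pi}\,\frac{2\pi}{\omega^2}\Big(\frac{2\omega^2}{1+\omega^2}\Big)^2=2\int_\R\frac{\omega^2\,d\omega}{(1+\omega^2)^2}=\pi.
$$

\end{document}
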